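\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathcal{C}} \def\CD{\mathcal{D}} \def\CP{\mathcal{P}} \def\CS{\mathcal{S}}
\def\fa{\mathfrak{a}} \def\Lie{\mathcal{L}} \def\sB{\mathsf{B}}
\def\ten{\otimes} \def\op{\mathrm{op}}
\def\End{\mathrm{End}} \def\Ext{\mathrm{Ext}} \def\Hom{\mathrm{Hom}}
\def\Hombar{\underline{\mathrm{Hom}}} \def\Der{\mathrm{Der}}
\def\hatExt{\widehat{\mathrm{Ext}}}
\def\HH{H\!H} \def\hatHH{\widehat{H\!H}}
\def\Id{\mathrm{Id}} \def\tr{\mathrm{tr}}

\title{Transfer determines Tate duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

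\begin{abstract}
Linckelmann proved that Tate duality commutes with transfer for symmetric algebras over fields and for symmetric orders in semisimple algebras. We show that this property characterises the duality: two pairs of Tate cohomology classes have the same value under the Tate pairing if and only if they are related by transfer. The same holds in Tate-Hochschild cohomology outside the middle degrees, in which it can fail. We also extend the duality and its compatibility with transfer to arbitrary algebras.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{symmetric algebra} over a commutative ring $R$ we mean an $R$-algebra $A$, free of finite rank, together with a linear form $s_A$ for which $(a,b)\mapsto s_A(ab)$ is symmetric and unimodular. An $A$-\emph{lattice} is an $A$-module which is finitely generated projective over $R$. A bimodule is \emph{perfect} if it is finitely generated projective on either side. We write $M^\vee=\Hom_R(M,R)$.

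Unless stated otherwise, $R$ is either a complete discrete valuation ring whose field of fractions $K$ has characteristic zero, or a field. In the first case we set $E=K/R$ and $d=0$, and we call a symmetric algebra $A$ \emph{admissible} if $KA=K\ten_RA$ is semisimple. In the second case we set $E=R$ and $d=-1$, and every symmetric algebra is admissible. For lattices $U$, $V$ over an admissible algebra $A$, Tate duality is a non-degenerate pairing
$$\langle-,-\rangle_A:\hatExt^n_A(U,V)\times\hatExt^{d-n}_A(V,U)\to E$$
of $R$-modules of finite length; see \cite[Theorem 1.3]{EGKL} and \cite[\S 2]{Li13}. For the lattice $A$ over $A^e=A\ten_RA^\op$ it pairs $\hatHH^n(A)$ with $\hatHH^{d-n}(A)$.

\medskip
A perfect $A$-$B$-bimodule $M$ between admissible algebras induces transfer maps $\tr_M$ from the Tate cohomology of $B$ to that of $A$. The main theorems of Linckelmann's papers \cite{Li25} (for valuation rings) and \cite{Li13} (for fields) assert that
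\begin{align}
\langle\alpha,\tr_M(\beta)\rangle_A&=\langle\Id_{M^\vee}\ten\alpha,\beta\rangle_B,
\tag{T1}\label{T1}\\
\langle\zeta,\tr_M(\tau)\rangle_{A^e}&=\langle\tr_{M^\vee}(\zeta),\tau\rangle_{B^e}.
\tag{T2}\label{T2}
\end{align}
Here $\alpha\in\hatExt^n_A(U,V)$, $\beta\in\hatExt_B^{d-n}(M^\vee\ten_AV,M^\vee\ten_AU)$, $\zeta\in\hatHH^n(A)$ and $\tau\in\hatHH^{d-n}(B)$. Thus the Tate pairing is an invariant of pairs of classes under transfer. We sharpen both theorems to equivalences, by showing that it is a complete invariant.

\begin{Theorem}\label{Thm1}
Let $m$, $n$ be integers. For $i=1,2$ let $A_i$ be an admissible algebra, let $U_i$, $V_i$ be $A_i$-lattices, and let $\alpha_i\in\hatExt^n_{A_i}(U_i,V_i)$ and $\beta_i\in\hatExt^m_{A_i}(V_i,U_i)$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] Either $m+n\neq d$, or $\langle\alpha_1,\beta_1\rangle_{A_1}=\langle\alpha_2,\beta_2\rangle_{A_2}$.
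\item[{\rm(ii)}] There are an admissible algebra $C$, perfect $C$-$A_i$-bimodules $M_i$, $C$-lattices $U$, $V$, stable isomorphisms $M_i^\vee\ten_CU\cong U_i$ and $M_i^\vee\ten_CV\cong V_i$, and $\alpha\in\hatExt^n_C(U,V)$ such that, through these isomorphisms,
$$\Id_{M_1^\vee}\ten\alpha=\alpha_1,\qquad\Id_{M_2^\vee}\ten\alpha=\alpha_2,\qquad
\tr_{M_1}(\beta_1)=\tr_{M_2}(\beta_2).$$
\end{itemize}
\end{Theorem}

In Tate-Hochschild cohomology there are no lattices to choose, and the corresponding statement is harder. Since the two arguments of the pairing can be exchanged, it suffices to consider $n\geq0$.

\begin{Theorem}\label{Thm2}
Let $n\geq d+2$. For $i=1,2$ let $A_i$ be an admissible algebra, and let $\zeta_i\in\hatHH^n(A_i)$ and $\tau_i\in\hatHH^{d-n}(A_i)$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] We have $\langle\zeta_1,\tau_1\rangle_{A_1^e}=\langle\zeta_2,\tau_2\rangle_{A_2^e}$.
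\item[{\rm(ii)}] There are an admissible algebra $C$, perfect $C$-$A_i$-bimodules $M_i$ and $\zeta\in\hatHH^n(C)$ such that
$$\tr_{M_1^\vee}(\zeta)=\zeta_1,\qquad\tr_{M_2^\vee}(\zeta)=\zeta_2,\qquad
\tr_{M_1}(\tau_1)=\tr_{M_2}(\tau_2).$$
\end{itemize}
\end{Theorem}

In both theorems, (ii) implies (i) by Linckelmann's identities, and the converse is new. It is observed in \cite{Li25} that Tate duality determines the transfer maps. It now follows that the transfer maps determine Tate duality, even among maps which are not assumed to be additive.

\begin{Corollary}\label{Cor}
Fix integers $m$, $n$ and a set $\CS$. Suppose given maps
$$b_A:\hatExt^n_A(U,V)\times\hatExt^m_A(V,U)\to\CS,$$
for all admissible $A$ and all $A$-lattices $U$, $V$, which are invariant under stable isomorphisms and satisfy \eqref{T1}. If $m+n\neq d$, then $b$ is constant. If $m+n=d$, then $b=\lambda\circ\langle-,-\rangle$ for a unique map $\lambda:E\to\CS$; if moreover $\CS=E$ and the $b_A$ are bilinear and non-degenerate, then $\lambda$ is multiplication by a unit of $R$.

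Similarly, for $n\geq d+2$, any family of maps $\hatHH^n(A)\times\hatHH^{d-n}(A)\to\CS$ satisfying \eqref{T2} factors through the Tate pairing.
\end{Corollary}

Our last theorem removes the hypotheses on the algebras from \eqref{T1}. A \emph{Frobenius bimodule} is a perfect $A$-$B$-bimodule $M$ together with a bimodule isomorphism from $M^*=\Hom_A(M,A)$ to $\Hom_{B^\op}(M,B)$. Every perfect bimodule over symmetric algebras is one. A module is \emph{of type $FP_\infty$} if it has a resolution by finitely generated projective modules. For a general algebra, $\hatExt_A$ denotes complete cohomology \cite{Mislin}. Its twist $\hatExt_{A,\nu}$ by the Nakayama functor, and the transfer maps, are defined in Section \ref{generalSection}.

\begin{Theorem}\label{Thm3}
Let $R$ be any commutative ring, $E$ an injective $R$-module, $A$ and $B$ any $R$-algebras, and $M$ a Frobenius $A$-$B$-bimodule.
\begin{itemize}
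\item[{\rm(i)}] For $A$-modules $U$, $V$ with $U$ of type $FP_\infty$ there is a natural isomorphism
$$\hatExt^{-n-1}_{A,\nu}(V,U)\cong\Hom_R(\hatExt^n_A(U,V),E).$$
The resulting pairing satisfies $\langle\alpha,\tr_M(\beta)\rangle_A=\langle\Id_{M^*}\ten\alpha,\beta\rangle_B$ and $\langle\tr_M(\beta),\alpha\rangle_A=\langle\beta,\Id_{M^*}\ten\alpha\rangle_B$ whenever these are defined.
\item[{\rm(ii)}] If $A$ and $B$ are of type $FP_\infty$ as bimodules, then it satisfies \eqref{T2}, with $M^*$ in place of $M^\vee$.
\item[{\rm(iii)}] Theorem \ref{Thm1} holds for this pairing and the class of all symmetric $R$-algebras, with $d=-1$ and $\beta_i\in\hatExt^m_{A_i,\nu}(V_i,U_i)$.
\end{itemize}
\end{Theorem}

For admissible algebras this is the Tate pairing up to a unit; see Proposition \ref{compare}.

\begin{Remark}
The bound in Theorem \ref{Thm2} cannot be lowered in general: for $R=\mathbb{C}[[t]]$ the statement is false for both $n=0$ and $n=1$. We do not know whether it holds in these two degrees when $R$ has mixed characteristic. Transfer and the cup product together characterise the pairing in every degree. Both facts are proved in Section \ref{lowSection}.
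\end{Remark}

\begin{Remark}
Theorems \ref{Thm1} and \ref{Thm2} rest on two realisation results. Every submodule of $\hatExt^n_A(U,V)$ is the image of a restriction map (Proposition \ref{realExt}), and for $n\geq d+2$ every submodule of $\HH^n(A)$ is the image of a transfer map (Proposition \ref{realHH}). The algebras $C$ which we construct are not group algebras in general, even if the $A_i$ are.
\end{Remark}

\begin{Remark}
Duality over general base rings is due to Eu and Schedler \cite{EuSch} for Frobenius algebras, and to Buchweitz \cite{Buch} and Iyengar and Krause \cite{IK} for Gorenstein algebras. The isomorphism in Theorem \ref{Thm3} uses the same mechanism, that of the Auslander-Reiten formula (compare \cite{KrLe}). Twisting before completing makes a Gorenstein hypothesis unnecessary.
\end{Remark}

\section{Preliminaries}

Except in Section \ref{generalSection}, algebras are free of finite rank over $R$ unless they are explicitly polynomial rings. Unadorned tensor products are over $R$. If $R$ is a valuation ring, $\pi$ denotes a uniformiser. We refer to \cite[\S\S 2--4]{Li25} for stable categories and transfer maps. Over a symmetric algebra, the $R$-dual of a projective lattice is projective, an $R$-split monomorphism starting in a projective lattice splits, and $\hatExt^j=\Ext^j$ on lattices for $j\geq1$. Over a direct product of algebras, the Tate groups, the pairing and the transfer maps decompose according to the factors.

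Algebra homomorphisms need not be unital. We call $f:A\to\Lambda$ \emph{perfect} if, for $e=f(1)$, the left $A$-module $e\Lambda$ and the right $A$-module $\Lambda e$ are projective. A composite of perfect homomorphisms is perfect. If $A$, $C$ are symmetric and $f:A\to C$ is perfect, then $M_f=Ce$ is a perfect $C$-$A$-bimodule, and $M_f^\vee\ten_C-$ is the restriction functor $W\mapsto eW$.

We write $\CC_*(\Lambda,N)$ for the Hochschild chain complex with coefficients in a bimodule $N$, and $\CC_*(\Lambda)=\CC_*(\Lambda,\Lambda)$. A homomorphism $f$ induces a chain map $f_*$. If $A$ is symmetric, we identify a cochain $\zeta:A^{\ten n}\to A$ with the linear form $a_0\ten\cdots\ten a_n\mapsto s_A(a_0\zeta(a_1,\dots,a_n))$. This identifies $\HH^n(A)$ with $H^n(\CC_*(A)^\vee)$.

Let $M$ be a perfect $C$-$A$-bimodule. Choose finitely many $m_i\in M$ and $\mu_i\in\Hom_C(M,C)$ with $\sum_i\mu_i(m)m_i=m$ for all $m\in M$. Set $a^{ij}=\mu_j(m_ia)$ for $a\in A$. Then
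\begin{equation}\label{matrix}
m_ia=\sum_ja^{ij}m_j,\qquad a\mu_j=\sum_i\mu_ia^{ij},\qquad(ab)^{ik}=\sum_ja^{ij}b^{jk}.
\end{equation}
Bouc's transfer \cite{Bouc} is the chain map $M_*:\CC_*(A)\to\CC_*(C)$ given by
$$M_*(a_0\ten\cdots\ten a_n)=\sum a_0^{i_ni_0}\ten a_1^{i_0i_1}\ten\cdots\ten a_n^{i_{n-1}i_n}.$$
For $M=M_f$, with the single generator $f(1)$, it equals $f_*$. Over a field the following lemma is known; see Koenig, Liu and Zhou \cite{KLZ}, and \cite[\S 2]{Li99} for its second part.

\begin{Lemma}\label{pullback}
Let $A$, $C$ be symmetric and $n\geq0$. The map $\tr_{M^\vee}:\HH^n(C)\to\HH^n(A)$ is induced by the dual of $M_*$. If $M'$ is the kernel of a surjection from a finitely generated free bimodule onto $M$, then $\tr_{M'^\vee}=-\tr_{M^\vee}$ for $n\geq1$.
\end{Lemma}

\begin{proof}
Identify $M^\vee$ with $\Hom_C(M,C)$ through $s_C$. The adjunction unit $A\to M^\vee\ten_CM$ sends $1$ to $\sum\mu_i\ten m_i$. The counit $\eta:M^\vee\ten_CM\to A$ of the other adjunction satisfies $s_A(\eta(\mu\ten m))=s_C(\mu(m))$. By \eqref{matrix}, the maps
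$$a\ten a_1\ten\cdots\ten a_n\ten a'\mapsto
\sum a\mu_{i_0}\ten a_1^{i_0i_1}\ten\cdots\ten a_n^{i_{n-1}i_n}\ten m_{i_n}a'$$
lift the unit to a chain map from the bar resolution of $A$ to the image of the bar resolution of $C$ under $M^\vee\ten_C-\ten_CM$. Hence the transfer of a cocycle $\zeta$ is
$$(a_1,\dots,a_n)\mapsto\sum\eta\bigl(\mu_{i_0}\ten\zeta(a_1^{i_0i_1},\dots,a_n^{i_{n-1}i_n})m_{i_n}\bigr).$$
Multiplying by $a_0$ on the right and applying $s_A$ proves the first statement.

An exact sequence $0\to M'\to F\to M\to0$ with $F$ free splits over $C$. For generators of $F$ adapted to a splitting, the matrices $(a^{ij})$ are block triangular, so $F_*=M'_*+M_*$. Since $F^\vee\ten_CF$ is a free $A^e$-module, $\tr_{F^\vee}$ is zero in positive degrees.
\end{proof}

If $A$ is admissible, then $\HH_q(A)$ has finite length for $q\geq1$; over a valuation ring this holds because $KA$ is separable. The universal coefficient theorem therefore gives
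\begin{equation}\label{UCT}
\HH^n(A)\cong\Hom_R(\HH_{n-d-1}(A),E)\qquad(n\geq d+2).
\end{equation}
Over a valuation ring the same holds for $n=1$, with $\HH_0(A)$ replaced by its torsion submodule. By Lemma \ref{pullback}, these isomorphisms turn $\tr_{M^\vee}$ into $\Hom_R(M_*,E)$.

\section{Embeddings into admissible algebras}

The trivial extension $T(\Lambda)=\Lambda\ltimes\Lambda^\vee$ of any algebra $\Lambda$ is symmetric, with form $(a,\varphi)\mapsto\varphi(1)$. Over a valuation ring it is not admissible, and we use instead a noncommutative version of the duplication of a ring along a canonical ideal \cite{DAnna}.

\begin{Lemma}\label{double}
Let $\Lambda$ be an algebra, with $K\Lambda$ semisimple if $R$ is a valuation ring. There are an admissible algebra $C$ and unital homomorphisms $\Lambda\to C\to\Lambda$ with composite $\Id_\Lambda$, such that $C\cong\Lambda\oplus\Lambda^\vee$ as a $\Lambda$-bimodule. If $A$ is symmetric and $f:A\to\Lambda$ is perfect, then so is $A\to C$. The last assertion also holds for $C=T(\Lambda)$ and arbitrary $\Lambda$.
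\end{Lemma}

\begin{proof}
Over a field take $C=T(\Lambda)$. Otherwise choose a symmetrising form $\varphi$ on $K\Lambda$. The bimodule $I=\{x\in K\Lambda\mid\varphi(x\Lambda)\subseteq R\}$ is isomorphic to $\Lambda^\vee$. After dividing $\varphi$ by a power of $\pi$ we have $I\subseteq\Lambda$. Set
$$C=\{(a,b)\in\Lambda\times\Lambda\mid a-b\in I\},\qquad s_C(a,b)=\varphi(a-b).$$
Then $KC=K\Lambda\times K\Lambda$, and $C$ is the direct sum of the diagonal copy of $\Lambda$ and $I\times0$. The form $s_C$ vanishes on the first summand and pairs it perfectly with the second, so it is unimodular. The two homomorphisms are the diagonal and the second projection. Finally, for $e=f(1)$ the $A$-modules $e\Lambda^\vee=(\Lambda e)^\vee$ and $\Lambda^\vee e=(e\Lambda)^\vee$ are projective.
\end{proof}

We call $C$ a \emph{double} of $\Lambda$. The next lemma serves to make $K\Lambda$ semisimple.

\begin{Lemma}\label{approx}
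Let $R$ be a valuation ring, $\Gamma$ an algebra, and $\Lambda$ an $R$-pure unital subalgebra. Set $\Lambda_r=\Lambda+\pi^r\Gamma$. Then $K\Lambda_r=K\Gamma$, and the map $\Lambda\to\Lambda/\pi^r\Lambda$ extends to a homomorphism on $\Lambda_r$.

Let $A$ be symmetric and $f:A\to\Lambda$ perfect. If $A\to\Gamma$ is perfect, then so is $A\to\Lambda_r$. This applies to the regular representation $\Lambda\subseteq\Gamma=\End_R(\Lambda)$.
\end{Lemma}

\begin{proof}
By purity, $\Lambda_r/\pi^r\Gamma\cong\Lambda/\pi^r\Lambda$, and $\Lambda_r/\Lambda=\pi^r(\Gamma/\Lambda)\cong\Gamma/\Lambda$ as bimodules. Let $e=f(1)$. The $R$-split inclusion $e\Lambda\subseteq e\Gamma$ splits over $A$. So $e(\Gamma/\Lambda)$ is projective, and hence so is $e\Lambda_r$. The other side is similar. The regular representation is $R$-split by evaluation at $1$, and for it we have $e\Gamma\cong e\Lambda\ten\Lambda^\vee$ and $\Gamma e\cong\Lambda\ten(e\Lambda)^\vee$.
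\end{proof}

\section{Proof of Theorem \ref{Thm1}}

\begin{Proposition}\label{realExt}
Let $A$ be admissible, let $U$, $V$ be $A$-lattices, and let $J$ be a finite set of integers. For $j\in J$ let $L^j$ be an $R$-submodule of $\hatExt^j_A(U,V)$. There are an admissible algebra $C$, a perfect homomorphism $A\to C$, and $C$-lattices $U'$, $V'$ with restrictions stably isomorphic to $U$, $V$, such that for all $j\in J$ the image of
$$\hatExt^j_C(U',V')\to\hatExt^j_A(U,V)$$
is $L^j$.
\end{Proposition}

\begin{proof}
We may assume $A\neq0$. Restriction commutes with the shift functor, so after shifting $V$ and enlarging $J$ we may assume $J=\{1,\dots,\ell-1\}$. Choose a resolution of $U$ by finitely generated free modules $P_i$, with differentials $\partial_i:P_i\to P_{i-1}$ and augmentation $\partial_0:P_0\to U$. By adding a free summand to $U$ and contractible summands to the resolution, we arrange that every $\partial_i$ has $\Id_A$ as a direct summand. If $R$ is a field, set $\fa=0$. Otherwise let $\fa$ be a nonzero ideal of $R$ annihilating $\Ext^j_A(U,V)$ for all $j\in J$.

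We write $A$-homomorphisms on the right. Set $X=A\oplus P_0\oplus\cdots\oplus P_\ell$ and $\Gamma=\End_A(X)$, and let $e,e_0,\dots,e_\ell$ be the projections onto the summands. Thus $e\Gamma e=A$ and $e\Gamma=X$. For an $A$-module $W$, the left $\Gamma$-module $\tilde W=\Hom_A(X,W)$ satisfies $e\tilde W=W$ and $e_i\tilde W=\Hom_A(P_i,W)$. Since $\partial_{i+1}\partial_i=0$,
$$\Lambda_0=e\Gamma\oplus\bigoplus_{i=0}^\ell Re_i\oplus\bigoplus_{i=1}^\ell R\partial_i$$
is a pure subalgebra of $\Gamma$, and $U_0=U\oplus R\partial_0$ is a pure $\Lambda_0$-submodule of $\tilde U$. Set
$$\Lambda=\Lambda_0+\fa\Gamma,\qquad U'=U_0+\fa\tilde U.$$
The inclusion $A=e\Lambda e\to\Lambda$ is perfect, because $e\Lambda=X$ and $\Lambda e=A\oplus\bigoplus_i\fa\Hom_A(P_i,A)$. Over a valuation ring, $K\Lambda=K\Gamma$ is semisimple.

The complex
$$\tilde\CP:\qquad 0\to\Gamma e_\ell\to\cdots\to\Gamma e_0\to\tilde U\to0,$$
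whose maps are right multiplications by the $\partial_i$, has homology only in degree $\ell$, as $X$ is projective. Its subcomplex $\CP_0$ with terms $\Lambda_0e_i$ and $U_0$ is the direct sum of $P_\ell\to\cdots\to P_0\to U$ and the isomorphisms $Re_i\to R\partial_i$, where $0\leq i\leq\ell$. So $\CP_0$ and $\tilde\CP/\CP_0$ are exact below degree $\ell$. The same follows for $\CP=\CP_0+\fa\tilde\CP$, since $\CP/\CP_0$ is zero or isomorphic to $\tilde\CP/\CP_0$. Thus the modules $\Lambda e_i$ form the beginning of a projective resolution of $U'$, and it restricts to the given resolution of $U$.

For $j\in J$ let $Y^j\subseteq\Hom_A(P_j,V)$ consist of the cocycles whose class lies in $L^j$. Then
$$V'=\Bigl(V\oplus\bigoplus_{j\in J}Y^j\Bigr)+\fa\tilde V$$
is a $\Lambda$-sublattice of $\tilde V$ with $eV'=V$. On cochains of degree $j\in J$, restriction is the inclusion
$$\Hom_\Lambda(\Lambda e_j,V')=Y^j+\fa\Hom_A(P_j,V)\subseteq\Hom_A(P_j,V).$$
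If $y\in Y^j$ and $0\neq c\in\fa$, then $y+ch$ is a cocycle if and only if $h$ is one, and in that case it has the same class as $y$. So the image of $\Ext^j_\Lambda(U',V')$ in $\Ext^j_A(U,V)$ is $L^j$.

Let $C$ be a double of $\Lambda$, acting on $U'$ and $V'$ through $C\to\Lambda$. The restriction $\Ext^j_C(U',V')\to\Ext^j_\Lambda(U',V')$ is surjective, with inflation as a section. Since $\hatExt^j=\Ext^j$ over $A$ and $C$ for $j\geq1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By \eqref{T1}, (ii) implies (i). Assume (i). Over $A=A_1\times A_2$ consider the lattices $U_1\oplus U_2$ and $V_1\oplus V_2$, and the classes $\alpha'=(\alpha_1,\alpha_2)$ and $\beta'=(\beta_1,-\beta_2)$. Apply Proposition \ref{realExt} with $J=\{n,d-m\}$, taking $L^n=R\alpha'$, and $L^{d-m}=0$ if $d-m\neq n$. We obtain $f:A\to C$, lattices $U$, $V$, and a class $\alpha$ restricting to $\alpha'$. Set $M=M_f$.

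By (i), $\beta'$ is orthogonal to $L^{d-m}$. By \eqref{T1}, $\tr_M(\beta')$ is then orthogonal to all of $\hatExt_C^{d-m}(U,V)$, hence zero. With $M_i=M1_{A_i}$ we have $\tr_M(\beta')=\tr_{M_1}(\beta_1)-\tr_{M_2}(\beta_2)$, which proves (ii).
\end{proof}

\section{Kernels in Hochschild homology}

For a derivation $\delta:S\to N$ of an algebra $S$ into a bimodule, define $i_\delta:\CC_j(S)\to\CC_{j-1}(S,N)$ by
$$i_\delta(a_0\ten\cdots\ten a_j)=(-1)^{j+1}\delta(a_j)a_0\ten a_1\ten\cdots\ten a_{j-1}.$$
Every derivation has the form $\delta(a)=a\xi-\xi a$, where $0\to N\to X\to S\to0$ is an extension of bimodules and $\xi\in X$ lifts $1$. Lifting $a_0$ to $\xi a_0$ shows that $i_\delta$ induces, up to sign, the connecting homomorphism of this extension. In particular, it is zero on homology if $\delta$ is inner. For $N=S$ we also have the chain map
$$\Lie_\delta(a_0\ten\cdots\ten a_j)=\sum_ka_0\ten\cdots\ten\delta(a_k)\ten\cdots\ten a_j.$$
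The Cartan homotopy formula of Rinehart and Goodwillie \cite[\S 4.1]{Loday} states that on $\HH_*(S)$ we have
\begin{equation}\label{Cartan}
\Lie_\delta=\sB\,i_\delta+i_\delta\,\sB,
\end{equation}
where $\sB$ is Connes' operator. The signs in this formula will play no role.

We first show how to kill a submodule $L$ of $\HH_q$, with an error coming from central elements and derivations.

\begin{Lemma}\label{kill}
Let $S$ be symmetric, $q\geq1$, and $L$ a submodule of $\HH_q(S)$. There are an algebra $\Lambda$ and perfect homomorphisms $f,g:S\to\Lambda$ such that, in $\HH_q(S)$,
$$L\ \subseteq\ \ker(f_*-g_*)\ \subseteq\ Z(S)L+\sum_{\theta\in\Der(S)}i_\theta(\sB L).$$
\end{Lemma}

\begin{proof}
Denote the right side by $L'$. Splicing the bar resolution of $S$ with its $R$-dual gives a complete resolution of $S$ over the symmetric algebra $S^e$. For $S^e$-lattices $X$ and $j\geq1$ this yields the standard isomorphisms
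$$\HH_j(S,X)\cong\hatExt_{S^e}^{-j-1}(S,X)\cong\Hombar_{S^e}(\Sigma^{j+1}S,X).$$
They are natural in $X$ and compatible up to sign with connecting homomorphisms. Let $x_1,\dots,x_k$ generate $L$. Multiplication in $S$, together with representatives of the classes $x_i$ and $\sB x_i$, defines a surjection of perfect bimodules
$$X=(S\ten S)\oplus(\Sigma^{q+1}S)^k\oplus(\Sigma^{q+2}S)^k\longrightarrow S.$$
Its kernel $N$ is perfect. Let $\delta:S\to N$ be an associated derivation. The kernel of $i_\delta:\HH_j(S)\to\HH_{j-1}(S,N)$ is the image of $\HH_j(S,X)$. Hence
\begin{equation}\label{contract}
i_\delta(L)=0,\qquad i_\delta(\sB L)=0.
\end{equation}
For $j=q$ this kernel is $\sum_ix_i\cdot\hatHH^0(S)+\sum_i\sB x_i\cdot\hatHH^1(S)$. The algebra $\hatHH^*(S)$ is graded commutative \cite[\S 2.1]{EuSch}. Its degree $0$ part is a quotient of $Z(S)$. Left multiplication by the class of a derivation $\theta$ is, up to sign, the connecting homomorphism $i_\theta$. So the kernel of $i_\delta$ on $\HH_q(S)$ is contained in $L'$.

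Let $T=S\ltimes N$, with $N^2=0$, and extend $\delta$ to a derivation of $T$ by $\delta(N)=0$. Set $D=R[u,v]/(u^2,v^2)$ and
$$\Lambda=T\ten D,\qquad g(a)=a\ten1,\qquad f(a)=a\ten1+\delta(a)\ten uv.$$
On the ideal $N\ten D$ and on the quotient $S\ten D$, both $f$ and $g$ induce the given actions of $S$. So both are perfect. We claim that $f_*-g_*$ has the same kernel as $\Lie_\delta:\HH_q(S)\to\HH_q(T)$.

Let $c:D\to R$ be the coefficient of $uv$. As $D$ is commutative,
$$p\bigl((t_0\ten z_0)\ten\cdots\ten(t_j\ten z_j)\bigr)=c(z_0\cdots z_j)\,t_0\ten\cdots\ten t_j$$
defines a chain map $\CC_*(\Lambda)\to\CC_*(T)$, and $p\circ(f_*-g_*)=\Lie_\delta$. This gives one inclusion.

For the other, factor $f$ as $\tilde f:S\to T[y]$, $a\mapsto a+\delta(a)y$, followed by $y\mapsto uv$. Decompose $\tilde f_*=\sum_w\phi_w$ by the degree in $y$. The component $\phi_0$ contributes $g_*$. We have $\phi_1=h_*\circ\Lie_\delta$, where $h:T\to T[y]$ is the identity on $S$ and multiplication by $y$ on $N$. The $R$-module $\HH_*(R[y])$ is free, with basis $y^w$, $y^{w-1}\mathrm{d}y$ in each degree $w\geq1$. So the shuffle product identifies $\HH_*(T[y])$ with $\HH_*(T)\ten\HH_*(R[y])$; see \cite[\S 4.2]{Loday}. For $w\geq2$ both basis elements vanish in $\HH_*(D)$, since $\HH_1(D)=\Omega^1_{D/R}$ and
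$$(uv)^2=0,\qquad uv\,\mathrm{d}(uv)=u^2v\,\mathrm{d}v+uv^2\,\mathrm{d}u=0.$$
By naturality of the shuffle product, the $\phi_w$ with $w\geq2$ contribute zero to $\HH_*(\Lambda)$. Thus $f_*-g_*$ factors through $\Lie_\delta$ on homology, and the claim follows.

By \eqref{contract} and the formula \eqref{Cartan} for $T$, we have $\Lie_\delta(L)=0$. Finally, let $\varepsilon$ be the derivation of $T$ which is zero on $S$ and the identity on $N$. The tensors with exactly one factor in $N$ and all others in $S$ span a direct summand of the complex $\CC_*(T)$. The map $i_\varepsilon$ sends this summand to $\CC_{*-1}(S,N)$ and commutes with the differentials up to sign. Moreover $i_\varepsilon\circ\Lie_\delta=i_\delta$ on $\CC_*(S)$. So if $x\in\HH_q(S)$ satisfies $\Lie_\delta(x)=0$, then $i_\delta(x)=0$ in $\HH_{q-1}(S,N)$, and hence $x\in L'$.
\end{proof}

To remove the error we use a configuration of submodules, in the manner of Brenner \cite{Brenner}.

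\begin{Lemma}\label{rigid}
For any nonzero algebra $A$ there are an algebra $H$, a perfect homomorphism $\iota:A\to H$ and a unital homomorphism $\rho:H\to A$ with $\rho\iota=\Id_A$, such that the following hold.
\begin{itemize}
\item[{\rm(i)}] If $\fa$ is an ideal of $R$ and $z\in H$ is central modulo $\fa H$, then $\rho(z)\in R1+\fa A$.
\item[{\rm(ii)}] For every derivation $\theta$ of $H$, the derivation $\rho\theta\iota$ of $A$ is inner.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $a_1=0$, $a_2=1$, $a_3,\dots,a_k$ span $A$. In $P=A^2$ consider the submodules $W_0=A(0,1)$ and $W_i=A(1,a_i)$ for $1\leq i\leq k$. Each $P/W_i$ is free. Let $\Gamma$ be the endomorphism algebra, acting on the right, of $X=A\oplus P\oplus\bigoplus_iP/W_i$. Let $e$, $p$, $p_i$ be the projections onto the summands, and let $b_i\in p\Gamma p_i$ be the quotient maps. Set
$$H=e\Gamma\oplus Rp\oplus\bigoplus_i(Rp_i\oplus Rb_i).$$
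Then $eH=X$ and $He=eHe=A$. So the inclusion $\iota$ is perfect, and $\rho(h)=ehe$ is a homomorphism. If $z\in H$ and $pzp=\lambda p$, then $zx=\rho(z)x$ and $xzp=\lambda x$ for $x\in eHp=P$. This proves (i).

For (ii) we may modify $\theta$ by an inner derivation, and so assume that it vanishes on the separable subalgebra spanned by $e$, $p$ and the $p_i$. Then $\theta$ preserves $A$, $P$ and $pHp_i=Rb_i$. Applying $\theta$ to the equation $xb_i=0$, for $x\in W_i$, shows that $\theta(W_i)\subseteq W_i$. In particular $\theta(1,0)=(c,0)$ and $\theta(0,1)=(0,c')$ for some $c,c'\in A$. Now $\theta(1,a_i)=(c,\theta(a_i)+a_ic')$ lies in $W_i$, so $\theta(a_i)=ca_i-a_ic'$. Taking $i=2$ gives $c=c'$.
\end{proof}

\begin{Proposition}\label{kernel}
Let $A$ be admissible, $q\geq1$, and $L$ any submodule of $\HH_q(A)$. There are an admissible algebra $C$ and perfect homomorphisms $f,g:A\to C$ such that $L$ is the kernel of $f_*-g_*:\HH_q(A)\to\HH_q(C)$.
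\end{Proposition}

\begin{proof}
Take $H$ as in Lemma \ref{rigid}, and set $S=T(H)$. Write again $\iota:A\to S$ and $\rho:S\to A$ for the induced maps; $\iota$ is perfect by Lemma \ref{double}. The surjection $S\to H$ sends central elements to central elements, and a derivation of $S$ induces a derivation $H\to S\to S\to H$. So $\rho(Z(S))=R1$, and $\rho\theta\iota$ is inner for all $\theta\in\Der(S)$.

The map $\iota_*$ commutes with $\sB$ on $\HH_q$. Indeed, $\iota$ extends to a unital homomorphism on $A\times R$, and the unital projection $A\times R\to A$ induces an isomorphism in positive degrees.

Apply Lemma \ref{kill} to $\iota_*L$ and precompose with $\iota$. We get perfect homomorphisms $f,g:A\to\Lambda$ with $L\subseteq\ker(f_*-g_*)$. If $x$ lies in this kernel, then
$$\iota_*x\in Z(S)\iota_*L+\sum_\theta i_\theta(\iota_*\sB L).$$
Apply $\rho_*$. Since $\rho_*i_\theta\iota_*=i_{\rho\theta\iota}$ is zero on homology, we obtain $x\in L$.

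It remains to make $\Lambda$ admissible without enlarging the kernel. Suppose that $R$ is a valuation ring. The image of $f_*-g_*$ is a torsion submodule of the finitely generated module $\HH_q(\Lambda)$. For large $r$ it therefore injects into $\HH_q(\Lambda)/\pi^r\HH_q(\Lambda)$, which injects into $H_q(\CC_*(\Lambda)/\pi^r\CC_*(\Lambda))$. By Lemma \ref{approx}, the composite factors through $\HH_q(\Lambda_r)$, where $\Lambda_r=\Lambda+\pi^r\End_R(\Lambda)$. So we may replace $\Lambda$ by $\Lambda_r$, and then $K\Lambda$ is semisimple. Now, for either kind of $R$, let $C$ be a double of $\Lambda$. The map $\HH_q(\Lambda)\to\HH_q(C)$ is split injective, so the kernel is unchanged.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

\begin{Proposition}\label{realHH}
Let $A$ be admissible and $n\geq d+2$. Every submodule $W$ of $\HH^n(A)$ is the image of $\tr_{M^\vee}:\HH^n(C)\to\HH^n(A)$ for some admissible algebra $C$ and some perfect $C$-$A$-bimodule $M$.
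\end{Proposition}

\begin{proof}
Set $q=n-d-1$. Let $L\subseteq\HH_q(A)$ be the annihilator of $W$ under \eqref{UCT}. As $\HH_q(A)$ has finite length, $W$ is the annihilator of $L$. Take $f$, $g$ as in Proposition \ref{kernel}. Let $M=M_f\oplus M'$, where $M'$ is the kernel of a surjection from a finitely generated free bimodule onto $M_g$. By Lemma \ref{pullback}, $\tr_{M^\vee}$ corresponds to $\Hom_R(f_*-g_*,E)$. Since $E$ is injective, the image of this map is the annihilator of $\ker(f_*-g_*)=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By \eqref{T2}, (ii) implies (i). Assume (i), and apply Proposition \ref{realHH} to $A=A_1\times A_2$ and $W=R(\zeta_1,\zeta_2)$. Choose $\zeta$ with $\tr_{M^\vee}(\zeta)=(\zeta_1,\zeta_2)$. The class $\tau=(\tau_1,-\tau_2)$ is orthogonal to $W$. By \eqref{T2}, $\tr_M(\tau)$ is orthogonal to $\hatHH^n(C)$, hence zero. So (ii) holds with $M_i=M1_{A_i}$.
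\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Two pairs related as in (ii) of either theorem have the same image under $b$. This proves the constancy and the existence of $\lambda$.

Let $m+n=d$. If $R$ is a valuation ring, take $A=R[x]/(x^2-\pi^rx)$, $U=A/xA$ and $V=\Sigma^{-n}U$. Then $\hatExt^n_A(U,V)\cong R/\pi^rR$. For a generator $\alpha$, the linear map $\langle\alpha,-\rangle_A$ has image $\pi^{-r}R/R$. Over a field, the algebra $R[x]/(x^2)$ gives the image $E$ in the same way. So $\lambda$ is unique, and it is linear if $b$ is bilinear. Finally $\End_R(E)=R$, and a non-unit annihilates the socle of $E$, which would make $b$ degenerate.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{generalSection}

In this section $R$, $E$, $A$, $B$ are as in Theorem \ref{Thm3}. Set $\CD=\Hom_R(-,E)$ and $\nu=\CD(A)\ten_A-$. For a finitely generated projective module $P$, the module $\nu P\cong\CD\Hom_A(P,A)$ is injective, and for every module $X$ we have
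\begin{equation}\label{Nakayama}
\Hom_A(X,\nu P)\cong\CD(\Hom_A(P,A)\ten_AX)\cong\CD\Hom_A(P,X).
\end{equation}
We write $(f,g)_A\in E$ for the resulting pairing of $f:P\to X$ and $g:X\to\nu P$. By naturality, $(f,g)_A=(\Id_P,g\circ f)_A$.

Now let $P\to U$ and $Q\to V$ be projective resolutions, with all $P_i$ finitely generated. Write $P_{<i}$ for the subcomplex in homological degrees less than $i$, and $P_{\geq i}=P/P_{<i}$. Define
$$\hatExt^n_A(U,V)=\varinjlim_iH^n\Hom_A(P,Q_{\geq i}),\qquad
\hatExt^n_{A,\nu}(V,U)=\varinjlim_iH^n\Hom_A(Q,\nu P_{\geq i}).$$
The first group is the complete cohomology $\varinjlim\Ext_A^{n+i}(U,\Omega^iV)$ of \cite{Mislin}. For lattices over a symmetric algebra it is the usual Tate cohomology. Homotopic maps $P\to P'$ induce homotopic maps $P_{\geq i}\to P'_{\geq i+1}$. So both groups are independent of the resolutions and functorial in $U$ and $V$.

\begin{proof}[Proof of Theorem \ref{Thm3}]
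Let $X$ be the cone of $Q\to V$. This acyclic complex is the union of the bounded subcomplexes $X(i)=\mathrm{cone}(Q_{<i}\to V)$. There are quasi-isomorphisms
$$X(i)\longleftarrow\mathrm{cone}(Q_{<i}\to Q)\longrightarrow Q_{\geq i},$$
compatible with increasing $i$. Hence $\hatExt^n_A(U,V)=H^n(Y)$, where $Y=\varinjlim\Hom_A(P,X(i))$ is the total complex of $\Hom_A(P,X)$ formed with direct sums. By \eqref{Nakayama}, with the usual signs, $\CD Y$ is the complex $\Hom_A(X,\nu P)$ formed with products. Since $\CD$ is exact,
$$\CD\hatExt^n_A(U,V)\cong H^{-n}\Hom_A(X,\nu P)\cong H^{-n}\Hom_A(X,\nu P_{\geq i}).$$
The second isomorphism holds because $\nu P_{<i}$ is a bounded complex of injectives and $X$ is acyclic. The sequence $0\to V\to X\to Q[1]\to0$ is degreewise split, and $\Hom_A(V,\nu P_{\geq i})$ is zero in cohomological degrees greater than $-i$. For $i>n+1$ the last group is therefore $H^{-n-1}\Hom_A(Q,\nu P_{\geq i})$. These isomorphisms are compatible with increasing $i$ and with maps of resolutions. This proves the duality in (i).

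Let $F$ be an $R$-linear functor from $A$-modules to $B$-modules with a two-sided adjoint $G$, such as $F=M^*\ten_A-$ with $G=M\ten_B-$. Then $F$ is exact, and it preserves projective and finitely generated projective modules. For $h:FW\to FW'$ let $\tr(h)$ be the composite of the unit $W\to GFW$, the map $Gh$, and the counit $GFW'\to W'$. For a finitely generated projective $A$-module $P$ and any $B$-module $Z$ we have
\begin{align*}
\Hom_B(Z,F\nu P)&\cong\Hom_A(GZ,\nu P)\cong\CD\Hom_A(P,GZ)\\
&\cong\CD\Hom_B(FP,Z)\cong\Hom_B(Z,\nu FP).
\end{align*}
We use this to identify $F\nu P$ with $\nu FP$, naturally in $P$. For $f:FP\to Z$ and $g:Z\to F\nu P$, the two adjoint maps $P\to GZ\to\nu P$ have composite $\tr(g\circ f)$. Hence the identification is characterised by
\begin{equation}\label{trace}
(f,g)_B=(\Id_P,\tr(g\circ f))_A.
\end{equation}
Since $\tr(g\circ Ff)=\tr(g)\circ f$ and $\tr(Fg\circ f)=g\circ\tr(f)$, we deduce
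\begin{equation}\label{chainlevel}
(Ff,g)_B=(f,\tr(g))_A,\qquad(f,Fg)_B=(\tr(f),g)_A.
\end{equation}
The functor $F$ takes the resolutions, truncations and cones above to the corresponding ones for $FU$ and $FV$. Applied degreewise, $F$ and $\tr$ thus define chain maps between all the Hom complexes in the first paragraph, and they commute with all the maps used there. This defines restriction and transfer on both $\hatExt$ and $\hatExt_\nu$, and \eqref{chainlevel} gives the two identities in (i).

For (ii), the functors $F_1=-\ten_AM$ on $A^e$-modules and $F_2=M\ten_B-$ on $B^e$-modules take values in $A\ten B^\op$-modules. They have two-sided adjoints, given by tensoring with $M^*$, and $F_1A=M=F_2B$. Let $\tr_1$, $\tr_2$ be their transfers. As in the symmetric case \cite[\S 4]{Li25}, the Hochschild transfers are $\tr_M=\tr_1\circ F_2$ and $\tr_{M^*}=\tr_2\circ F_1$. For $\zeta\in\hatExt^n_{A^e}(A,A)$ and $\tau\in\hatExt^{-n-1}_{B^e,\nu}(B,B)$, the identities just proved give
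$$\langle\zeta,\tr_M(\tau)\rangle_{A^e}=\langle F_1\zeta,F_2\tau\rangle_{A\ten B^\op}
=\langle\tr_{M^*}(\zeta),\tau\rangle_{B^e}.$$

For (iii), the proof of Theorem \ref{Thm1} needs only (i) and Proposition \ref{realExt} for cyclic submodules $L^j$. The proof of that proposition applies over any $R$ with $\fa=0$ and $C=T(\Lambda_0)$, after one change which ensures that $V'$ is a lattice. Take $V'=V\oplus\bigoplus_{j\in J}Ry_j$, with each $Ry_j=e_jV'$ free of rank one. Let the $\partial_i$ act as zero, and let $e\Gamma e_j=P_j$ act on $y_j$ through a cocycle $P_j\to V$ whose class generates $L^j$. Then $\Ext^j_{\Lambda_0}(U_0,V')=Ry_j$ has image $L^j$, as required.
\end{proof}

\begin{Proposition}\label{compare}
Let $R$, $E$, $d$ be as in Theorem \ref{Thm1}. For lattices over admissible algebras we have $\hatExt^{-n-1}_{A,\nu}(V,U)\cong\hatExt_A^{d-n}(V,U)$, compatibly with restriction and transfer. The pairing of Theorem \ref{Thm3} is the Tate pairing multiplied by a unit of $R$ which depends only on $n$.
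\end{Proposition}

\begin{proof}
The symmetrising forms identify $\nu$ with $E\ten-$. We check that the identification $F\nu=\nu F$, for $F=M^\vee\ten_A-$, becomes the obvious one. It suffices to verify \eqref{trace} for the obvious identification, with $P=A$ and $f=\Id$. Let $\eta_M$, $\eta_{M^\vee}$ be the counits. The maps $g:M^\vee\to E\ten M^\vee$ are spanned by those of the form $\mu'\mapsto x\ten\eta_{M^\vee}(\mu'\ten m)\mu$, where $x\in E$, $m\in M$ and $\mu\in M^\vee$. For such a map, the left side of \eqref{trace} is $s_B(\eta_{M^\vee}(\mu\ten m))x$ and the right side is $s_A(\eta_M(m\ten\mu))x$. Both are equal to $\mu(m)x$.

As the resolution of $U$ is $R$-split, the twisted group is $\varinjlim\Ext_A^{i-n-1}(V,E\ten\Omega^iU)$. Over a field this is $\hatExt_A^{-n-1}(V,U)$. Over a valuation ring, the connecting homomorphisms of $0\to R\to K\to E\to0$ identify it with $\hatExt_A^{-n}(V,U)$, because $KA$ is semisimple. Restriction and transfer commute with connecting homomorphisms. So we have a natural non-degenerate pairing satisfying \eqref{T1}, and Corollary \ref{Cor} applies.
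\end{proof}

\section{On the middle degrees of Tate-Hochschild cohomology}\label{lowSection}

In the degrees excluded from Theorem \ref{Thm2}, transfer maps are subject to integrality constraints.

\begin{Proposition}
For $R=\mathbb{C}[[t]]$ and $n\in\{0,1\}$, statement {\rm(i)} of Theorem \ref{Thm2} does not imply {\rm(ii)}.
\end{Proposition}

\begin{proof}
We find an admissible $A$ and $0\neq\tau\in\hatHH^{-n}(A)$ such that any equation $\tr_{M_1}(\tau)=\sqrt2\,\tr_{M_2}(\tau)$ forces $\tr_{M_1}(\tau)=0$. If $\langle\zeta,\tau\rangle_{A^e}\neq0$, then the pairs $(\sqrt2\zeta,\tau)$ and $(\zeta,\sqrt2\tau)$ satisfy (i), and by \eqref{T2} they do not satisfy (ii).

For $n=0$ take $A=\{(a,b)\in R^2\mid a-b\in tR\}$, with $s_A(a,b)=(a-b)/t$. The class $\tau=1$ is nonzero, since $A/tA$ is not semisimple. Let $M$ be a perfect $C$-$A$-bimodule. By Lemma \ref{pullback}, $\tr_M(1)$ corresponds to the linear form which sends $c\in C$ to the image under $s_A$ of the trace of $c$ on the $A$-module $M^\vee$. This form is $t^{-1}\sum_\chi m_\chi\chi$, where the $m_\chi$ are integers and $\chi$ runs over the irreducible characters of $C$ over an algebraic closure of $K$.

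The kernel of $Z(C)\to\hatHH^0(C)$ consists of the elements $\sum_xxc'x^\vee$, where $c'\in C$ and $x$, $x^\vee$ run over dual bases. The corresponding form sends $c$ to the trace of $x\mapsto cxc'$ on $C$. It is therefore $\sum_\chi\chi(c')\chi$, and its coefficients are integral over $R$. For integers $m_1$, $m_2$, the element $(m_1-\sqrt2m_2)/t$ is integral over $R$ only if $m_1=m_2=0$. This settles the case $n=0$.

For $n=1$, the remark after \eqref{UCT}, together with Tate duality and \eqref{T2}, identifies $\hatHH^{-1}$ with the torsion submodule of $\HH_0$, and $\tr_M$ with $M_*$. Let $A$ be a double of $Re_{11}+Re_{22}+tM_2(R)$, and let $\tau=[e_{11}]-[e_{22}]$. This class is torsion, as $t^2(e_{11}-e_{22})$ is the commutator of $te_{12}$ and $te_{21}$. It is nonzero, as it has image $(1,-1)$ in the quotient algebra $\mathbb{C}\times\mathbb{C}$.

Now $M_*[e_{ii}]$ is the Hattori-Stallings rank of the projective $C$-module $Me_{ii}$. So $M_*\tau$ is a $\mathbb{Z}$-linear combination of the classes of pairwise non-conjugate primitive idempotents of $C$. These classes are linearly independent over $\mathbb{C}$, as the characters of the simple $C/tC$-modules show. The irrationality of $\sqrt2$ again gives the result.
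\end{proof}

The Tate pairing satisfies $\langle\zeta,\tau\rangle_{A^e}=\pm\langle1,\zeta\tau\rangle_{A^e}$, with a sign which depends only on the degree of $\zeta$ and is positive in degree $0$; see \cite[\S 10]{Li25} and \cite[\S 2]{Li13}. Adding this property restores uniqueness in all degrees.

\begin{Proposition}
Let $b_A:\hatHH^n(A)\times\hatHH^{d-n}(A)\to\CS$ be maps to a fixed set, given for all admissible $A$ and all $n$, which satisfy \eqref{T2} and $b_A(\zeta,\tau)=b_A(1,\zeta\tau)$. Then, for each $n$, the value $b_A(\zeta,\tau)$ depends only on $\langle\zeta,\tau\rangle_{A^e}$.
\end{Proposition}

\begin{proof}
Let $\tau_i\in\hatHH^d(A_i)$ satisfy $\langle1,\tau_1\rangle=\langle1,\tau_2\rangle$. We must show that $b(1,\tau_1)=b(1,\tau_2)$. Transfer along the inclusions into $A=A_1\times A_2$ reduces us to the case where both classes lie in $\hatHH^d(A)$.

We construct a perfect homomorphism $f:A\to C$, with $C$ admissible, and a homomorphism $\sigma:C\to A$ with $\sigma f=\Id_A$, such that $\sigma(Z(C))$ has image $R1$ in $\hatHH^0(A)$. Let $H$, $\rho$ be as in Lemma \ref{rigid}. Over a field take $C=T(H)$. Otherwise choose $r$ with $\pi^r\hatHH^0(A)=0$. Embed $H$ in $\Gamma=A\times\End_R(H)$ by $\rho$ and the regular representation, and let $C$ be a double of $H+\pi^r\Gamma$. Let $\sigma$ be induced by the projection $\Gamma\to A$. Lemmas \ref{double} and \ref{approx} show that $f$ is perfect. A central element $h+\pi^r\gamma$ of $H+\pi^r\Gamma$ has $h$ central modulo $\pi^rH$. So $\sigma(Z(C))\subseteq Z(A)\cap(R1+\pi^rA)=R1+\pi^rZ(A)$, as required.

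Set $M=M_f$, and define $y\in Z(C)$ by $s_C(yc)=s_A(\sigma(c))$ for all $c\in C$. By Lemma \ref{pullback}, $\tr_{M^\vee}(yz)=\sigma(z)$ for all $z\in Z(C)$. Hence
$$\langle z,y\,\tr_M(\tau_i)\rangle_{C^e}=\langle\sigma(z),\tau_i\rangle_{A^e},$$
and this does not depend on $i$. By non-degeneracy, $y\,\tr_M(\tau_1)=y\,\tr_M(\tau_2)$. Therefore
$$b_A(1,\tau_i)=b_C(y,\tr_M(\tau_i))=b_C(1,y\,\tr_M(\tau_i))$$
does not depend on $i$ either.
\end{proof}

\end{document}
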